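\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}{Claim}

\newcommand{\piper}{\pi_{\alpha}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Anagram-free colorings and treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph $G$ is \emph{anagram-free} if no path has the same multiset of colors on its two halves. The least number of colors in such a coloring is denoted by $\piper(G)$. Kam\v cev, \L uczak and Sudakov bounded $\piper$ from above using separators, and asked how large it can be for planar graphs and for cubic graphs.

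We prove that the separator bound is optimal, up to polylogarithmic factors, for \emph{every} graph in any proper minor-closed class. On such a class, $\piper(G)$ equals the treewidth of $G$ up to a factor polylogarithmic in the number $n$ of vertices. We also show that every graph satisfies $\piper(G)\ge \tw(G)^2/(n\log^{O(1)}n)$. In particular, every bounded-degree expander needs $n/\log^{O(1)}n$ colors. Both results follow from a theorem on pairs of paths of equal weight in graphs whose edges are weighted by a finite abelian group.
\end{abstract}

\section{Introduction}

Thue~\cite{thue} showed in 1906 that three symbols suffice to write an infinite sequence in which no block is immediately repeated. Erd\H os and Brown asked for a sequence on four symbols in which no block is even followed by a rearrangement of itself, and Ker\"anen~\cite{keranen} found one in 1992. Alon, Grytczuk, Ha\l uszczak and Riordan~\cite{aghr} proposed studying both notions on graphs. In a vertex-colored graph, a path $v_1\dots v_{2r}$ is an \emph{anagram} if each color appears equally often on $v_1\dots v_r$ and on $v_{r+1}\dots v_{2r}$. The \emph{anagram-chromatic number} $\piper(G)$ is the least number of colors in a coloring of $G$ without anagrams.

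This parameter was investigated by Kam\v cev, \L uczak and Sudakov~\cite{kls} and by Wilson and Wood~\cite{ww1}. There is a simple general way to avoid anagrams, used in~\cite{kls}: give private colors to the vertices of a separator, and recurse. For an $n$-vertex graph of treewidth $\tw(G)$ it yields
\begin{equation}\label{eq:upper}
\piper(G)\le(\tw(G)+1)(\log_2n+1).
\end{equation}
Ker\"anen's theorem shows that one can do better on paths, so it is natural to ask how much can be gained in general. Two problems from~\cite{kls} are instances of this question. The first is whether planar graphs can need $n^{\eps}$ colors. The separator argument gives $O(\sqrt n)$, while the lower bound in~\cite{kls} is $\Omega(\log n)$. The second is whether cubic graphs can need $\Omega(n)$ colors, as random regular graphs of large degree do by the main theorem of~\cite{kls}.

Carmi, Dujmovi\'c and Morin~\cite{cdm} later found planar graphs of pathwidth three that need $\Omega(\log n)$ colors. Bazarghani, Carmi, Dujmovi\'c and Morin~\cite{bcdm} proved that $\piper$ is unbounded on $2\times n$ grids; before their work this was open even for square grids. In the other direction, Wilson and Wood~\cite{ww2} showed that every graph has a subdivision with $\piper\le8$. Thus a lower bound in terms of minors has to deteriorate as $n$ grows. We show that for grid minors a single factor of $\log n$ accounts for this.

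\begin{THM}\label{thm:grid}
There is a constant $c>0$ such that every $n$-vertex graph $G$ with a $g\times g$ grid minor, $g\ge2$, satisfies
$$\piper(G)\ge\frac{c\,g}{\log n\,\log^{40}g}.$$
\end{THM}

In particular, the $n$-vertex square grid needs $\sqrt n/\log^{O(1)}n$ colors. The closest earlier statement we know is due to Bose, Dujmovi\'c, Houdrouge, Javarsineh and Morin~\cite{bose}. They proved a lower bound $\Omega(g)$ under the much stronger requirement that some color appears exactly once on each path. Theorem~\ref{thm:grid} leads to our main result, which determines the anagram-chromatic number of each individual minor-free graph up to polylogarithmic factors.

\begin{THM}\label{thm:minor}
There are constants $c,C>0$ such that every graph $G$ with $n\ge3$ vertices and no $K_t$-minor satisfies
$$\frac{c\,\tw(G)}{t^{C}\log^{41}n}\le\piper(G)\le(\tw(G)+1)(\log_2n+1).$$
\end{THM}

The same method applies at the opposite extreme, to graphs that have no small separators.

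\begin{THM}\label{thm:dense}
There are constants $c,C>0$ such that every graph $G$ with $n\ge3$ vertices satisfies
$$\piper(G)\ge\frac{c\,\tw(G)^2}{n\log^Cn}.$$
\end{THM}

Together with~\eqref{eq:upper}, this shows that $\piper(G)=n^{1-o(1)}$ if and only if $\tw(G)=n^{1-o(1)}$. Every bounded-degree expander, and hence with high probability the random cubic graph, needs $n/\log^{O(1)}n$ colors. So, up to logarithmic factors, the phenomenon discovered in~\cite{kls} requires neither randomness nor large degree.

In Section~\ref{sec:families} we state a general theorem on group-weighted graphs and deduce the three results above. Section~\ref{sec:proof} contains its proof, and Section~\ref{sec:remarks} discusses what remains open. Logarithms are natural unless a base is shown, and all implicit constants are absolute. We have not tried to optimize the exponents of the logarithms.

\section{Specific families of graphs}\label{sec:families}

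\subsection{Thickenings}

Let $H$ be a connected simple graph with $h$ vertices and maximum degree at most four. Put
$$\ell=\lceil\log h\rceil,\qquad M=9\ell^9.$$
We call $H$ \emph{$\beta$-linked} if there is a set $U\subset V(H)$ with $|U|\ge5$ such that every cut with at least $|U|/5$ vertices of $U$ on each side has at least $\beta$ edges.

We thicken $H$ in two steps. First, replace each vertex $x$ by an $M\times M$ grid $D_x$, called a \emph{block}, and assign distinct sides of $D_x$ to the edges at $x$. For each edge $xy$, join the middle thirds of its two sides by a perfect matching that preserves or reverses their order. Call the resulting graph $D$.

Second, replace each vertex $u$ of $D$ by an $8$-cycle $C_u$. Four disjoint edges of $C_u$ are its \emph{ports}, facing north, east, south and west in cyclic order. For each edge $uu'$ of $D$, join the two ports that face each other by two disjoint edges, called \emph{strands}. These two ports and two strands form a $4$-cycle $C_{uu'}$. Any graph $\widehat D$ obtained in this way is a \emph{thickening} of $H$. It has maximum degree three and $8hM^2$ vertices.

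\begin{THM}\label{thm:main}
Let $h$ be sufficiently large, and let $\widehat D$ be a thickening of a $\beta$-linked graph $H$ on $h$ vertices. Suppose that the vertices of $\widehat D$ are colored with $k$ colors and its edges have weights in a finite abelian group $\Gamma$. If
$$\beta\ge\ell^{31}(k+\log|\Gamma|),$$
then some two distinct vertices of the same color are joined by two internally disjoint paths of equal weight, whose union is a cycle.
\end{THM}

\begin{COR}\label{cor:thick}
If an $n$-vertex graph $G$ contains a thickening of a $\beta$-linked graph on $h$ vertices as a minor, and $h$ is sufficiently large, then $\piper(G)\ge\beta/(2\ell^{31}\log(2n+1))$.
\end{COR}

\begin{proof}
Since $\widehat D$ has maximum degree three, $G$ contains a subdivision of it. Let $\chi$ be a coloring of $G$ with $k$ colors, where $k$ is below the stated bound. Let $\Gamma=\mathbb Z_{2n+1}^k$, with standard generators $\mathbf e_1,\dots,\mathbf e_k$. Give each edge $ab$ of $G$ the weight $\mathbf e_{\chi(a)}+\mathbf e_{\chi(b)}$, and each edge of $\widehat D$ the total weight of the corresponding path.

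Theorem~\ref{thm:main} gives two internally disjoint $v$--$v'$ paths $P,P'$ in $G$ of equal weight, with $\chi(v)=\chi(v')$. Their interiors contain each color equally often. Start at $v$, follow $P$ to $v'$, and return along $P'$, stopping just before $v$. This path is an anagram.
\end{proof}

\subsection{Grids and minor-free graphs}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
We may assume that $g$ is large. Let $H$ be the $s\times s$ grid and $U$ its first row. Then $H$ is $(s/5)$-linked. Indeed, if both sides of a cut contain a whole column, then every row is cut. If one side contains no whole column, then every column starting in that side is cut.

With the natural choices, $D$ is a subgraph of the $sM\times sM$ grid. Replacing each vertex by the perimeter of a $4\times4$ grid shows that a thickening of $H$ is a minor of the $4sM\times4sM$ grid. We may therefore apply Corollary~\ref{cor:thick} with $s=\Omega(g/\log^9g)$.
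\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Demaine and Hajiaghayi~\cite{dh} proved that a graph with no $K_t$-minor and no $g\times g$ grid minor has treewidth at most $f(t)g$. Gorsky, Stamoulis, Thilikos and Wiederrecht~\cite{gstw} showed that $f$ can be taken to be a polynomial. The lower bound now follows from Theorem~\ref{thm:grid}, and the upper bound is~\eqref{eq:upper}.
\end{proof}

\subsection{Graphs without small separators}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By a theorem of Chekuri and Chuzhoy~\cite{cc}, $G$ has a minor $G'$ of maximum degree at most three and treewidth $\Omega(\tw(G)/\log^{O(1)}n)$. Korhonen and Lokshtanov~\cite{kl} proved that a graph with at most $n$ vertices and $m$ edges that excludes $F$ as an induced minor has a balanced separator of order
$$O\big(\log n\,\sqrt{(|V(F)|+|E(F)|)\,m}\big).$$
Let $F$ be a thickening of a cubic expander on $h\le n$ vertices. Such expanders exist for all large even $h$ and are $\Omega(h)$-linked. If $F$ is not a minor of $G'$, then applying the separator bound recursively gives $\tw(G')=O(\sqrt{hn}\log^{10}n)$.

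Hence, for a suitable constant $C'$ and large $n$, the graph $F$ is a minor of $G$ whenever $h\le\tw(G)^2/(n\log^{C'}n)$. If the right-hand side is bounded, there is nothing to prove. Otherwise we apply Corollary~\ref{cor:thick}.
\end{proof}

\section{Paths of equal weight}\label{sec:proof}

This section is devoted to Theorem~\ref{thm:main}, and we begin with an outline. We first pass to a subgraph $H_0$ of $H$ in which no local modification of a path has an exceptional weight. Along a random drawing of $H_0$ in $D$ we build two paths $P_+$ and $P_-$. The drawing cuts the blocks into cells, and each cell can be added to either path. We distribute the cells so that the difference of the two weights is a combination of local weights from a sparse random set. Finally, an absorption lemma cancels this difference exactly, using small switches inside the cells.

Local switches were used to turn a near-anagram into an anagram in~\cite{bcdm}. Choosing signs so that a random walk stays stationary is an idea from discrepancy theory; see Liu, Sah and Sawhney~\cite{lss}. The entropy argument in Claim~\ref{cl:shrink} is in the spirit of Tao's proof~\cite{tao} of the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{alwz}.

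Throughout, $h$ is large and
$$L=\ell^2,\qquad p=\ell^{-11}.$$
Given elements $w_i\in\Gamma$ and a set $R$ of indices, let $\Sigma(R)$ be the set of subset sums of $(w_i)_{i\in R}$. Let $\nu_R$ be the distribution of the sum over a uniformly random subset of $R$. For $z\in\Gamma$, write $d(R,z)$ for the total variation distance between $\nu_R$ and its translate by $z$. Convolution does not increase this distance, so $d(R,z)$ is non-increasing in $R$.

\subsection{Absorption in abelian groups}

In the next lemma it is important that the coefficients $x_i$ may be chosen after all the $\omega_i$ are known.

\begin{LEMMA}\label{lem:absorb}
Let $m\le h^2$, $w_1,\dots,w_m\in\Gamma$ and $c_1,\dots,c_m\in[0,1]$. Let $R$ contain each $i\in[m]$ independently with probability $pc_i$, and suppose that $\E\,d(R,w_i)\le1/2$ for every $i$. Let $\omega_1,\dots,\omega_m\in\{*,1,-1,0\}$ be independent, with
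$$\pr{\omega_i=*}\le\ell^{-8},\qquad\pr{\omega_i=1}\ge1/\ell,\qquad\pr{\omega_i=-1}\ge1/\ell,$$
and put $A=\{i:\omega_i=*\}$. With probability at least $1-1/h$, for all integers $(x_i)_{i\in A}$ with $|x_i|\le2\ell^2$ there is a set $T\subset\{i:\omega_i=\pm1\}$ such that
$$\sum_{i\in A}x_iw_i+\sum_{i\in T}\omega_iw_i=0.$$
\end{LEMMA}

\begin{proof}
Say that a set of indices with $\omega_i=\pm1$ \emph{absorbs} $y\in\Gamma$ if $y+\sum_{i\in T}\omega_iw_i=0$ for one of its subsets $T$. Put $q=\ell^{-7}$ and $\theta=q/20$.

We prepare $4\ell^5$ \emph{rounds}. Each round has a set of \emph{twins} and three \emph{batches}. Each batch consists of a set of \emph{helpers} and $L$ sets called \emph{reservoirs}. Independently for each $i$ with $\omega_i=\pm1$, we place $i$ in at most one of all these sets, with the following probabilities. For each sign $\sigma$, the probability that $\omega_i=\sigma$ and $i$ lies in a given set of twins or helpers is $q$. The probability that $\omega_i=\sigma$ and $i$ lies in a given reservoir is $pc_i/2$. This is possible because $4\ell^5(4q+3Lp/2)\le1/\ell$.

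Fix a round. Let $\cB$ record the helpers and reservoirs of its three batches, together with their signs. Let $I$ be the set of indices outside these reservoirs. A random vector $(N_i)_{i\in I}$ is a \emph{noise} if, conditionally on $\cB$, its entries are independent and take the values $1,-1,0$ with probabilities $\theta,\theta,1-2\theta$.

\begin{CLAIM}\label{cl:noise}
If $N$ is a noise, then any given batch of the round absorbs $\sum_{i\in I}N_iw_i$ with probability at least $1-2m\cdot0.96^L$.
\end{CLAIM}

Let $R_1,\dots,R_L$ be the reservoirs of the batch. Let $Y_j$ be the sum of the $w_i$ with $i\in R_j$ and $\omega_i=-1$. For every $y\in\Sigma(R_j)$, the difference $y-Y_j$ is a subset sum of $(\omega_iw_i)_{i\in R_j}$. Put $t_i=\omega_i$ if $i$ is a helper of the batch, and $t_i=0$ otherwise. Condition on the reservoirs of the round, but not on their signs. Then the variables $Y_j$ and $N_i,t_i$ $(i\in I)$ are independent, $Y_j$ has distribution $\nu_j=\nu_{R_j}$, and $t_i$ takes each sign with probability at least $q$.

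We go through the indices $i\in I$ in order and update the $Y_j$. At step $i$, each $j$ picks a uniform sign $\sigma_j$. It receives the label $\sigma_j$ with probability
$$\min\{1,\ \nu_j(Y_j+\sigma_jw_i)/\nu_j(Y_j)\},$$
and the label $0$ otherwise. With probability $8\theta$ we choose a uniform $j$, let $\Delta_i$ be its label, and add $\Delta_iw_i$ to $Y_j$. Otherwise we set $\Delta_i=0$. This is a Metropolis step, so the $Y_j$ remain independent with distributions $\nu_j$.

Let $L_\sigma$ be the number of labels equal to $\sigma$ at step $i$. Given the reservoirs, the labels are independent, and label $j$ takes each sign with probability $(1-d(R_j,w_i))/2$. Now average over the reservoirs. The indicators of the events $i'\in R_j$ are those of balls thrown independently into bins, so they are negatively associated~\cite{dr}. In particular, $\E\prod_jf_j(R_j)\le\prod_j\E f_j(R_j)$ for non-negative non-increasing functions $f_j$. Hence
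\begin{equation}\label{eq:labels}
\pr{L_\sigma<L/8}\le2^{L/8}\,\E\,2^{-L_\sigma}
=2^{L/8}\,\E\prod_j\Big(1-\frac{1-d(R_j,w_i)}4\Big)\le2^{L/8}\Big(\frac78\Big)^L\le0.96^L.
\end{equation}

If $L_1,L_{-1}\ge L/8$, then given the labels and the history, $\Delta_i$ takes each sign with probability between $\theta$ and $8\theta$. Since $(1-2\theta)q\ge7\theta$, we can couple the step with $(N_i,t_i)$, without changing its conditional distribution, so that
$$\Delta_i=-N_i\ \text{ if }N_i\ne0,\qquad\Delta_i\in\{0,-t_i\}\ \text{ if }N_i=0.$$
Suppose this is possible at every step. Then $\sum N_iw_i$, the terms $t_iw_i$ with $N_i=0\ne\Delta_i$, and the total change of the $Y_j$ add up to zero. This proves Claim~\ref{cl:noise}.

\begin{CLAIM}\label{cl:shrink}
Let $\eps=\pm1$, and let $X\subset A$ be a random set, depending arbitrarily on all other random choices, with $\mu=\E|X|\ge h^{-2}$. Then there is a random set $X'\subset X$ such that $\E|X'|\le(1-\frac1{7\ell})\mu$ and the indices of the round absorb $\eps\sum_{i\in X\setminus X'}w_i$.
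\end{CLAIM}

Let $X_i$ be the indicator of $i\in X$. Let $r_i=\omega_i$ if $i\in A$ or $i$ is a twin of this round, and $r_i=0$ otherwise. Given $\cB$, the $r_i$ are independent. They vanish on the three batches. Every other $r_i$ takes each sign with probability at least $q$, and equals $*$ with probability at most $2\ell^{-8}\le\theta/e^2$.

Let $\cF_i$ consist of $\cB$ and all pairs $(r_{i'},X_{i'})$ with $i'<i$. Put
$$a_i=\pr{X_i=1\mid\cF_i},\qquad b_i=\pr{r_i=-\eps\mid\cF_i}.$$
Call $i$ \emph{good} if $a_i\le\theta$ and $b_i\ge q/4$. Let $\alpha_i=a_i$ for good $i$, and $\alpha_i=0$ otherwise. The expected number of good elements of $X$ is $\mu'=\sum_i\E\alpha_i$, and we first show that it is not too small.

Write $\Ent$ for Shannon entropy. By the chain rule,
$$\sum_i\Ent(r_i\mid\cB)\le\Ent(r,X\mid\cB)=\sum_i\Ent(X_i\mid\cF_i)+\sum_i\Ent(r_i\mid\cF_i,X_i).$$
We have $\Ent(X_i\mid\cF_i)\le\E[a_i\log(e/a_i)]$. The difference $\Ent(r_i\mid\cB)-\Ent(r_i\mid\cF_i,X_i)$ is the expected relative entropy of the law of $r_i$ given $(\cF_i,X_i)$ with respect to its law given $\cB$. When $X_i=1$ we know that $r_i=*$, so this relative entropy is at least $\log(e^2/\theta)$.

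Call $i$ \emph{blocked} if it lies outside the three batches, $a_i\le\theta$ and $b_i<q/4$. When $i$ is blocked and $X_i=0$, the probability that $r_i=-\eps$ has dropped from some $q'\ge q$ to at most $q/2$. The relative entropy is then at least $(q'-q/2)^2/(2q')\ge q/8$. Since $(1-\theta)q/8\ge\theta$, we obtain
$$\sum_i\E\Big[a_i\log\frac e{a_i}\Big]\ge\mu\log\frac{e^2}\theta+\theta\sum_i\pr{i\text{ is blocked}}.$$
The quantity $a\log(\theta/a)$ is at most $\theta$, and it is negative for $a>\theta$. Rearranging and using concavity, we get
$$\mu\le\sum_i\E\Big[a_i\log\frac\theta{a_i}-\theta\,\mathbf 1_{i\text{ is blocked}}\Big]\le\sum_i\E\Big[\alpha_i\log\frac1{\alpha_i}\Big]\le\mu'\log\frac m{\mu'}.$$
As $h^{-2}\le\mu\le m\le h^2$, it follows that $\mu'\ge\mu/(6\ell)$.

It remains to absorb the good elements of $X$. If $i$ is good and $i\in X$, put $Q_i=\eps$. If $i$ is good and $r_i=-\eps$, put $Q_i=-\eps$ with probability $a_i/b_i$, using a fresh coin. In all other cases put $Q_i=0$. Given the past, $Q_i$ takes each sign with probability $\alpha_i\le\theta$.

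We write $Q$ as a sum of three noises, by choosing a triple $(N^1_i,N^2_i,N^3_i)$ for each $i\in I$. If $Q_i\ne0$, take $(Q_i,Q_i,-Q_i)$. If $Q_i=0$, use fresh randomness to take $(0,0,0)$ or a permutation of $(1,-1,0)$, so that each of the six permutations has probability $(\theta-\alpha_i)/2$ given the past. Each coordinate then takes each sign with probability exactly $\theta$, given $\cB$ and the past. So $N^1,N^2,N^3$ are noises, and their sum is $Q$.

Apply Claim~\ref{cl:noise} to each noise with its own batch. With probability at least $1-6m\cdot0.96^L$, the batches absorb $\sum Q_iw_i$. This sum consists of the terms $\eps w_i$ for good $i\in X$ and the terms $\omega_iw_i$ for some twins. In this case let $X'$ be the set of elements of $X$ that are not good, and otherwise let $X'=X$. Then
$$\E|X'|\le\mu-\mu'+6m^2\cdot0.96^L\le\Big(1-\frac1{7\ell}\Big)\mu,$$
which proves Claim~\ref{cl:shrink}.

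To finish, let $x$ be a vector violating the conclusion of the lemma if there is one, and $x=0$ otherwise. Write $x$ as a sum of $2\ell^2$ indicator vectors minus $2\ell^2$ indicator vectors of subsets of $A$. To each of these random sets apply Claim~\ref{cl:shrink} repeatedly, using its own $\ell^3$ rounds, until the expected size of what is left is below $h^{-2}$. Different rounds use disjoint indices. So $\sum x_iw_i$ is absorbed with probability at least $1-4\ell^2h^{-2}\ge1-1/h$.
\end{proof}

\subsection{Attachments and a robust subgraph}

From now on $H$, $D$ and $\widehat D$ are as in Theorem~\ref{thm:main}, and $w$ denotes the weight. For an edge $e=xy$ of $H$, let $D_e$ be the subgraph of $D$ induced by the blocks $D_x$ and $D_y$. An \emph{attachment} $\gamma$ in $D_e$ consists of
\begin{itemize}
\item a \emph{box} $\Lambda\subset V(D_e)$, which is either a single vertex, or a $3\times3$ or $3\times4$ subgrid at distance at least $10$ from all vertices of degree less than four in $D_e$;
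\item an edge $uu'$ of $D_e$ with $u\in\Lambda$ and $u'\notin\Lambda$, where $u'$ is called the \emph{anchor};
\item a cycle $C$ of $\widehat D$ that uses only vertices of the cycles $C_v$, $v\in\Lambda$, and contains the port of $u$ facing $u'$.
\end{itemize}
Its \emph{support} is $\Lambda\cup\{u'\}$. Its weight $w_\gamma$ is $w(C)$, plus the weights of the two strands of $C_{uu'}$, minus the weights of the two ports of $C_{uu'}$.

If a path contains the port of $u'$ facing $u$ and avoids the cycles $C_v$, $v\in\Lambda$, we can \emph{apply} $\gamma$ by taking the symmetric difference with $C_{uu'}$ and $C$. The result is a path with the same ends, whose weight is larger by $w_\gamma$. By applying attachments with single-vertex boxes one after another, we can add a whole rooted tree of unused vertices of $D$ to the path.

Let $\cA_e$ be the set of attachments in $D_e$, and let $\cA$ be the disjoint union of these sets. Thus one attachment may have several copies in $\cA$. Since $|\cA_e|=O(M^2)$, we have $|\cA|\le h^2$. We can also partition $\cA$ into $K=O(M^2)$ \emph{classes} $\cA^1,\dots,\cA^K$, so that two members of one class always belong to edges at distance at least $10$ in $H$.

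For $c\in[0,1]^{E(H)}$, let $R(c)$ contain each $\gamma\in\cA_e$ independently with probability $pc_e$. For $R\subset\cA$ and $z\in\Gamma$, put
$$\partial(R,z)=\frac{|(\Sigma(R)+z)\setminus\Sigma(R)|}{|\Sigma(R)|}.$$
This is the total variation distance between the uniform distribution on $\Sigma(R)$ and its translate by $z$. Hence it is even and subadditive in $z$. Recall that a \emph{bond} of a connected graph is a cut with both sides connected.

\begin{LEMMA}\label{lem:robust}
There are a $2$-edge-connected subgraph $H_0\subset H$ with at least $\beta/2$ edges, a vector $c$ vanishing outside $E(H_0)$, and numbers $\tau(\gamma)\ge0$ with the following properties. Here $R=R(c)$ and $\tau(e)=\sum_{\gamma\in\cA_e}\tau(\gamma)$.
\begin{description}
\item[(P1)] For $\gamma\in\cA^i$ we have $\E\,\partial(R,w_\gamma)\le2\tau(\gamma)$ and $\E\,d(R\cap\cA^i,w_\gamma)\le\sqrt{2\tau(\gamma)}$.
\item[(P2)] For every $E'\subset E(H_0)$, some bond of $H_0$ contains at least $\ell\sum_{e\in E'}\tau(e)$ edges of $E'$. In particular, $\tau(e)\le1/\ell$ for all $e\in E(H_0)$.
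\end{description}
\end{LEMMA}

\begin{proof}
Define
$$f(R)=\log|\Sigma(R)|+\sum_{i=1}^K\Ent(\nu_{R\cap\cA^i}),\qquad\Phi(c)=\E f(R(c)).$$
Each summand of $f$ is non-decreasing in $R$, and $0\le f\le(K+1)\log|\Gamma|\le p\beta/(2\ell)$. For the vector $c$ chosen below, put $\tau(\gamma)=\E[f(R\cup\{\gamma\})-f(R\setminus\{\gamma\})]$. Then the partial derivative of the polynomial $\Phi$ with respect to $c_e$ is $p\tau(e)$.

Property (P1) holds for any $c$. Write $R'=R\setminus\{\gamma\}$. Adding $\gamma$ to $R'$ increases $\log|\Sigma(R')|$ by $\log(1+\partial(R',w_\gamma))\ge\partial(R',w_\gamma)/2$. Moreover $\partial(R,w_\gamma)\le\partial(R',w_\gamma)$, because for $\gamma\in R$ we have
$$(\Sigma(R)+w_\gamma)\setminus\Sigma(R)\subset(\Sigma(R')+2w_\gamma)\setminus(\Sigma(R')+w_\gamma).$$
Adding $\gamma$ also replaces $\nu_{R'\cap\cA^i}$ by the average of itself and its translate by $w_\gamma$. By Pinsker's inequality, its entropy increases by at least $d(R'\cap\cA^i,w_\gamma)^2/2\ge d(R\cap\cA^i,w_\gamma)^2/2$. Taking expectations gives (P1).

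Let $U$ witness that $H$ is $\beta$-linked, and call a cut \emph{balanced} if both sides contain at least $|U|/5$ vertices of $U$. Every connected spanning subgraph $F$ of $H$ has a balanced bond. To see this, delete from a spanning tree a vertex that leaves at most half of $U$ in each component, and take the component containing most of $U$ as one side. For $c$ vanishing outside $E(F)$, let $W(F,c)$ be the minimum of $\sum_{e\in B}c_e$ over balanced bonds $B$ of $F$. Choose $(F,c)$ minimizing
$$\Phi(c)-\frac p\ell\,W(F,c),$$
and subject to this with $|E(F)|$ minimum. Comparison with $F=H$ and $c\equiv1$ shows that $W(F,c)\ge\beta/2>1$.

If $e\in E(F)$ is not a bridge, then $c_e>0$. Otherwise we could delete $e$, since the two sides of a bond of $F-e$ also define a bond of $F$.

No bridge of $F$ is balanced, so each balanced bond lies in a $2$-edge-connected component of $F$. They all lie in the same component $H_0$. Indeed, if a bridge separated two balanced bonds, then each side of the bridge would contain a side of one of them, and the bridge would be balanced. Clearly $|E(H_0)|\ge\beta/2$.

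Setting $c=0$ outside $H_0$ preserves $W$ and does not increase $\Phi$, so we still have a minimizer. Now decrease $c$ by a small $\delta>0$ on $E'$. If no bond of $H_0$ contains more than $b$ edges of $E'$, then $W$ decreases by at most $\delta b$. Letting $\delta\to0$, minimality gives $p\sum_{e\in E'}\tau(e)\le pb/\ell$. This is (P2).
\end{proof}

From now on we keep only the blocks, matchings and attachments belonging to vertices and edges of $H_0$.

\subsection{Cutting the boundary into stretches}

Think of the blocks as squares glued along the matchings. The sides of $D_x$ put the edges of $H_0$ at $x$ in a cyclic order. A \emph{corner} at $x$ is a gap between two consecutive edges in this order, and these two edges \emph{bound} the corner. Each edge has two \emph{flanks}, one at each extreme of its matching.

Define an auxiliary multigraph $J$ whose vertices are the flanks. Each corner is an edge of $J$, joining the two flanks that face it. Each $e\in E(H_0)$ is also an edge of $J$, joining the two flanks of $e$. Every flank faces one corner at each end of its edge. So the corners form disjoint cycles in $J$, which we call \emph{boundary cycles}. The \emph{cost} of a corner bounded by $e$ and $e'$ is $\tau(e)+\tau(e')\le2/\ell$.

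\begin{LEMMA}\label{lem:stretch}
The corners can be partitioned into \emph{stretches}, each consisting of consecutive corners of a boundary cycle and having total cost at most $1/4$, so that the following holds. There are a spanning tree $\Theta$ of $H_0$ and a set $O$ containing exactly one corner of each stretch, such that $J-O-E(\Theta)$ is connected.
\end{LEMMA}

\begin{proof}
Each boundary cycle of cost at most $1/4$ forms one \emph{small} stretch. We cut the other boundary cycles into \emph{large} stretches of cost between $1/10$ and $1/4$.

For any spanning tree $\Theta$, gluing the squares only along $\Theta$ gives a disc. Walking around this disc gives a closed walk in $J-E(\Theta)$, the \emph{contour} of $\Theta$. It visits every flank, uses every corner once, and uses each edge of $H_0$ outside $\Theta$ twice, once at each end. In particular, $J-E(\Theta)$ is connected.

Call a set $O$ of corners \emph{removable} if $J-O-E(\Theta)$ is connected for some spanning tree $\Theta$. On the ground set $E(J)$, consider the cycle matroid of $J$ and the cycle matroid of $H_0$, with the corners as loops in the latter. We have just seen that they have disjoint bases, and $O$ is removable exactly when its complement still contains disjoint bases. So the removable sets are the sets of corners that are independent in the dual of the union of these two matroids.

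By Rado's theorem (see~\cite{oxley}), a family of sets in a matroid has an independent transversal if any $s$ of the sets together have rank at least $s$. We check this for the large stretches. Take $s$ of them, and let $E'$ be the set of edges bounding their corners. Each edge bounds four corners, so $\sum_{e\in E'}\tau(e)\ge s/40$. By (P2), some bond $B$, with sides $V_1$ and $V_2$, contains at least $\ell s/40$ edges of $E'$. Hence at least $\ell s/80\ge4s$ corners of our stretches are bounded by an edge of $B$. We may assume that $2s$ of them are at vertices of $V_1$.

Let $\Theta$ consist of spanning trees of the two sides and one edge $e_0\in B$. Its contour splits into two walks between the flanks of $e_0$, one around $V_1$ and one around $V_2$. The second walk visits both flanks of every edge of $B$. From the first walk, delete every second one of our $2s$ corners. Each remaining subwalk contains a flank of $e_0$ or an undeleted corner bounded by an edge of $B$, so it meets the second walk. Thus the $s$ deleted corners form a removable set.

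We conclude that some removable set contains exactly one corner of each large stretch. The small stretches are disjoint cycles of $J$ that are still intact. Deleting one corner from each of them preserves connectivity.
\end{proof}

\subsection{Building the two paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $H_0,c,\tau$ from Lemma~\ref{lem:robust}, and the stretches, $\Theta$ and $O$ from Lemma~\ref{lem:stretch}. The construction has five steps.

\medskip\noindent\textbf{The spine.}
Make the following choices uniformly and independently. In each block $D_x$ choose a \emph{center} whose two coordinates lie in the middle ninth of their range. For each edge $e$ of $H_0$ choose one of the $M/9$ middle edges of its matching, the \emph{crossing} of $e$. For each end $x$ of $e$ choose an integer depth in $(M/9,2M/9]$.

The \emph{arm} of $e$ in $D_x$ starts at the center and runs straight towards the side assigned to $e$, until it is at the chosen depth from that side. It then runs parallel to the side until it is aligned with the crossing, and finally runs straight to the crossing. The arms and crossings form a subdivision of $H_0$ in $D$, the \emph{spine}. Each straight segment of an arm lies in a row or column chosen uniformly from $M/9$ possibilities. Call an attachment \emph{near} if its support is within distance $20$ of the spine. Then any given attachment is near with probability $O(1/M)$.

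The arms cut $D_x$ into \emph{sectors}, one for each corner at $x$. The \emph{level} of a vertex of $D_x$ is its distance from these arms in the maximum norm. In each sector, the vertices of level $2$ form a path following the two arms, and the vertices of level at least $3$ form a connected set. If two corners share a flank, then matching edges join their level-$2$ paths, and also their vertices of level $3$.

\medskip\noindent\textbf{The skeleton.}
For each corner in $O$, choose one of its two arms. Its \emph{gate} is the level-$2$ vertex of its sector lying beside the fifth vertex of this arm, counted from the center. Let $V_+$ consist of all vertices of level $2$ except the gates, together with the following vertices: for each edge $e$ of $H_0$ outside $\Theta$, the three vertices of level at most $1$ on one of the two block sides assigned to $e$. These three vertices join the two flanks of $e$. Since $J-O-E(\Theta)$ is connected, so is $V_+$.

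Let $\Theta'$ be the tree formed by the part of the spine corresponding to $\Theta$ and the first ten edges of every other arm. Let $V_-$ be the set of vertices at distance exactly $1$ from $\Theta'$, measured in the maximum norm within their block. It forms a cycle around $\Theta'$. The sets $V_+$, $V_-$ and $V(\Theta')$ are disjoint. Each gate has a neighbor in $V_+$, a neighbor in $V_-$ and a neighbor of level $3$.

For each $e\in E(\Theta)$, let $u_e$ be an end of its crossing. Let $v_e$ be a vertex on a port of $u_e$ that does not face along the spine. Since $|E(\Theta)|\ge\beta/4-1>k$, two of these vertices, say $v=v_e$ and $v'=v_{e'}$, have the same color. Let $\Pi$ be the path from $u_e$ to $u_{e'}$ in $\Theta'$. List the cycles $C_u$ and $C_{uu'}$ of its vertices and edges in order, as $F_0,\dots,F_r$. Consecutive cycles share a port. The symmetric difference of all of them is a cycle, which $v$ and $v'$ split into two paths $P_+$ and $P_-$.

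The path $\Pi$ is straight at its sixth vertex. One of the two sideways ports of this vertex lies on $P_+$ and the other on $P_-$, and both face vertices of $V_-$. Move the vertex faced by $P_+$ from $V_-$ to $V_+$; both sets stay connected. Through these two ports, add a spanning tree of $V_+$ to $P_+$ and a spanning tree of $V_-$ to $P_-$.

\begin{CLAIM}\label{cl:skeleton}
At this point, $w(P_+)-w(P_-)$ is an integer combination of weights of near attachments, with coefficients $O(1)$.
\end{CLAIM}

The two trees were added using distinct near attachments, so it suffices to consider the original paths. The port shared by $F_{i-1}$ and $F_i$ has one end on each of them. For $1\le i\le r$, let $Z_i$ follow $P_+$ from $v$ to this port, cross it, and follow $P_-$ to $v'$. Put $Z_0=P_-$ and $Z_{r+1}=P_+$. Then $w(Z_{i+1})-w(Z_i)$ is the difference between the weights of the two arcs of $F_i$ joining some distinct vertices $a$ and $b$. We show that it is also the difference between the weights of two attachments around $F_i$.

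Let $\Lambda$ be the $3\times3$ box centered at $u$ if $F_i=C_u$, and the $3\times4$ box centered at $uu'$ if $F_i=C_{uu'}$. The spine stays far from the unmatched parts of the sides, so $\Lambda$ is an allowed box. The part of $\widehat D$ corresponding to the perimeter of $\Lambda$ is $2$-connected. There are disjoint paths from $a$ and $b$ to this part that otherwise avoid $F_i$. For $F_i=C_u$ these are the strands at $a$ and $b$. For $F_i=C_{uu'}$, take one step away from $F_i$ along $C_u$ or $C_{u'}$, followed by a strand.

In a $2$-connected graph, any two vertices are joined by a path through any prescribed edge. So we can connect the two paths through a port that faces out of $\Lambda$. Closing the resulting $a$--$b$ path with either arc of $F_i$ gives two near attachments, whose weights differ as required. Each box is used for only one $i$. This proves Claim~\ref{cl:skeleton}.

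\medskip\noindent\textbf{Cells and switches.}
Give the attachments independent uniform priorities in $[0,1]$. An attachment is a \emph{switch} if it is not near and has the highest priority among all attachments whose supports are within distance $20$ of its own. It has $O(1)$ competitors, so it is a switch with probability $\Omega(1)$.

The \emph{cell} of a stretch $S$ consists of the vertices of level at least $3$ in the sectors of $S$, with the boxes of all switches removed. These boxes are far from each other and from the spine, and one can walk around each of them within a block. So each cell is connected, and it is adjacent to the gate of its stretch. The anchor of every switch lies in exactly one cell. Fix a spanning tree of each cell, hanging from its gate.

For each stretch $S$ we will choose a sign $s_S$. According to this sign, we attach the gate to $P_+$ or $P_-$, and then add the tree of the cell. For each switch $\gamma$ we will choose $\xi_\gamma\in\{0,1\}$, and apply $\gamma$ if $\xi_\gamma=1$. All such choices give two $v$--$v'$ paths whose union is a cycle. Let $z_S$ be the total weight of the attachments forming the tree of $S$ and of the applied switches anchored in its cell. The attachments of the gates are near, so Claim~\ref{cl:skeleton} gives
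\begin{equation}\label{eq:difference}
w(P_+)-w(P_-)=\sum_{\gamma\text{ near}}y_\gamma w_\gamma+\sum_Ss_Sz_S,\qquad\text{with integers }y_\gamma=O(1).
\end{equation}

Every attachment contributing to $z_S$ has a copy in $\cA_e$ for some edge $e$ bounding a corner of $S$. Indeed, suppose that it lies in $\cA_{e'}$ and is anchored in $D_x$. If the anchor is within distance $20$ of the matching of $e'$, then $e'$ bounds the corner of its sector. Otherwise the attachment has a copy in $\cA_e$ for every edge $e$ at $x$. The cost of $S$ is at most $1/4$, so (P1) and subadditivity show that every possible value of $z_S$ satisfies
\begin{equation}\label{eq:light}
\E\,\partial(R(c),z_S)\le1/2.
\end{equation}

\medskip\noindent\textbf{Choosing the signs.}
Let $R_1,\dots,R_L$ be independent copies of $R(c)$, independent of all earlier choices. We refer to the spine, the priorities and these sets as the \emph{environment}. Choose $Y_j\in\Sigma(R_j)$ uniformly and independently.

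We process the stretches in order. At stretch $S$, first choose $\xi_\gamma$ uniformly and independently for the switches anchored in its cell. This determines $z_S$. Each $j\in[L]$ then picks a uniform sign $\sigma_j$. It receives the label $\sigma_j$ if $Y_j+\sigma_jz_S\in\Sigma(R_j)$, and the label $0$ otherwise. If there are non-zero labels, choose one such $j$ uniformly and add $\sigma_jz_S$ to $Y_j$. If both signs occur at least $L/8$ times among the labels, put $s_S=\sigma_j$. Otherwise we say that the step \emph{fails}, and choose $s_S$ by a fair coin.

Replacing $(Y_j,\sigma_j)$ by $(Y_j+\sigma_jz_S,-\sigma_j)$ for the chosen $j$ is an involution. It preserves the set of non-zero labels, and hence it preserves probabilities. So, given the environment and all the $\xi_\gamma$, the $Y_j$ remain independent and uniform after every step. Now average over the $R_j$, on which $z_S$ does not depend. The labels at a given step are independent, and by~\eqref{eq:light} each takes each sign with probability at least $1/4$. As in~\eqref{eq:labels}, a step fails with probability at most $2\cdot0.96^L$. There are at most $4h$ stretches, so with probability $1-o(1)$ no step fails.

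In that case $\sum_Ss_Sz_S$ is the total change of the $Y_j$, and the change of each $Y_j$ is a difference of two subset sums of $R_j$. Call an attachment \emph{active} if it is near or lies in some $R_j$. By~\eqref{eq:difference},
\begin{equation}\label{eq:active}
w(P_+)-w(P_-)=\sum_{\gamma\text{ active}}x_\gamma w_\gamma,\qquad\text{with integers }|x_\gamma|\le L+O(1)\le2\ell^2.
\end{equation}
Each attachment is active with probability at most $O(1/M)+Lp\le\ell^{-8}$.

\medskip\noindent\textbf{Absorbing the difference.}
For a switch $\gamma$ anchored in the cell of $S$, put $\eta_\gamma=s_S(1-2\xi_\gamma)$. Flipping $\xi_\gamma$ adds $\eta_\gamma w_\gamma$ to $w(P_+)-w(P_-)$. The signs $\eta_\gamma$ need not be independent, but we can extract independent signs from them.

Condition on the environment and on all steps before $S$, and suppose that $t$ switches are anchored in the cell of $S$. A given vector of their signs $\eta_\gamma$ arises from exactly two outcomes $(\xi,s_S)$. Given $\xi$, each value of $s_S$ has probability between $1/8$ and $7/8$. So every vector has probability between $\frac142^{-t}$ and $\frac742^{-t}$. Consequently, if we reveal the $\eta_\gamma$ one by one, cell after cell, each takes each sign with conditional probability at least $1/8$.

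When the observed sign had conditional probability $\rho$, we \emph{mark} $\gamma$ with probability $1/(8\rho)$. Given the environment, the variables $\eta_\gamma\mathbf 1_{\gamma\text{ is marked}}$ are then independent and take each sign with probability $1/8$. Define
$$\omega_\gamma=\begin{cases}*&\text{if $\gamma$ is active,}\\ \eta_\gamma&\text{if $\gamma$ is a marked switch and is not active,}\\0&\text{otherwise.}\end{cases}$$

Whether $\gamma\in\cA_e$ is active, and whether it is a switch, depends only on the choices made for vertices and edges within distance $3$ of $e$ in $H$. Hence the $\omega_\gamma$ within one class are independent. Each takes each sign with probability $\Omega(1)$, which exceeds $1/\ell$. By (P1) and (P2), the attachments of $H_0$ in class $\cA^i$ satisfy $\E\,d(R(c)\cap\cA^i,w_\gamma)\le\sqrt{2/\ell}\le1/2$.

Thus Lemma~\ref{lem:absorb} applies to each class. With probability at least $1-K/h-o(1)>0$, no step fails and the conclusion of the lemma holds for every class. For each class, flip the switches that cancel its contribution to~\eqref{eq:active}. We obtain $w(P_+)=w(P_-)$, as required.
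\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

We have shown that the separator bound~\eqref{eq:upper} is tight up to polylogarithmic factors for all graphs excluding a fixed minor, and for all graphs of nearly linear treewidth. We conjecture that
$$\piper(G)\ge\tw(G)/\log^{O(1)}n$$
holds for every graph, but we have not proved this. By Corollary~\ref{cor:thick}, it would follow from a statement that does not involve colorings: that every graph of treewidth $t$ contains, as a minor, a thickening of a $(t/\log^{O(1)}t)$-linked graph.

Theorem~\ref{thm:main} with $k=1$, and the embedding from the proof of Theorem~\ref{thm:grid}, give a result about arbitrary groups. Let $|\Gamma|\ge16$ and $g\ge C\log|\Gamma|\,(\log\log|\Gamma|)^{40}$. Then for every $\Gamma$-weighting of the edges of the $g\times g$ grid, some cycle splits into two paths of equal weight. This is optimal apart from the power of $\log\log|\Gamma|$. To see this, bisect the grid recursively. Give the edges of each cut new distinct basis vectors, and use one common set of further vectors for the two halves. The weights lie in $\mathbb Z_2^{O(g)}$ and every cycle has non-zero weight, so no cycle splits in this way. Does $g\ge C\log|\Gamma|$ suffice?

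Finally, our method cannot avoid logarithmic losses. It would be interesting to know whether the $g\times g$ grid needs $\Omega(g)$ colors, and whether the random cubic graph needs $\Omega(n)$.

\end{document}
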